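# Every infinite compact group has a nonmeasurable subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Haar Measure Problem in ZFC. More precisely, every infinite compact group $G$ has $2^{|G|}$ subgroups of outer Haar measure one and inner Haar measure zero. They can be chosen without the Baire property, of cardinality and index $|G|$, and pseudocompact when $G$ is not metrizable. We also show that every nondiscrete locally compact group has a nonmeasurable subgroup.

## 1. Introduction

All groups are Hausdorff, and "measurable" refers to the completed left Haar measure $\mu$. We write $w(G)$ for the weight of $G$, and $\mathfrak c=2^{\aleph_0}$.

Saeki and Stromberg [SS] asked whether every infinite compact group has a nonmeasurable subgroup. This is known as the *Haar Measure Problem*.

### Previous results

- The answer is positive for abelian groups (Hewitt and Ross [HR, 16.13(d)]). Comfort, Raczkowski and Trigos-Arrieta [CRT] showed that an infinite compact abelian group $G$ has $2^{|G|}$ dense nonmeasurable subgroups, which can be chosen pseudocompact if $G$ is not metrizable.
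- Hernández, Hofmann and Morris [HHM] gave a positive answer for all compact groups except the strongly complete profinite groups, which are metrizable. Their subgroups have countable index. That method cannot work in general, since in some infinite products of finite simple groups every subgroup of index less than $\mathfrak c$ is open [T].
- Brian and Mislove [BM] gave a positive answer assuming $\operatorname{non}(\mathcal N)<\mathfrak c$. Here $\operatorname{non}(\mathcal N)$ is the least size of a non-null set of reals.
- Przeździecki, Szewczak and Tsaban [PST] gave a positive answer for metrizable profinite $G$ assuming $\operatorname{non}(\mathcal N)\le\mathfrak{fm}(G)$, where $\mathfrak{fm}(G)$ is a cardinal invariant of $G$. This inequality follows from the Continuum Hypothesis. Paolini and Shelah [PS] showed that it can consistently fail.
- For Baire category, Poór [P] proved in ZFC that every nondiscrete locally compact group has a null nonmeager subgroup. Such a subgroup lacks the Baire property, but it is measurable.

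To our knowledge, the problem has remained open in ZFC.

### New results

All results below are theorems of ZFC.

**Theorem A.** *Every infinite compact group $G$ has exactly $2^{|G|}$ dense subgroups $H$ with all of the following properties:*

1. *$H$ has outer measure $1$ and inner measure $0$, so $H$ is not measurable;*
2. *$H$ does not have the Baire property;*
3. *$|H|=[G:H]=|G|$;*
4. *if $G$ is not metrizable, then $H$ meets every nonempty $G_\delta$ set and is pseudocompact.*

This solves the Haar Measure Problem. It also removes the commutativity hypothesis from the theorem of [CRT].

**Corollary B.** *Every nondiscrete locally compact group has at least $2^{\mathfrak c}$ nonmeasurable subgroups.*

Both follow from a selection theorem. Call a Borel set *large* if it is non-null or nonmeager. Call a family $(x_i)_{i\in I}$ of group elements *irredundant* if $x_i\notin\langle x_j:j\ne i\rangle$ for every $i$. Subgroups are always generated algebraically.

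**Theorem C.** *In each of the following cases there is an irredundant family $(x_i)_{i\in I}$ in $G$ with $x_i\in B_i$ for all $i$. The sets $B_i$ need not be distinct.*

*(a) $G$ is an infinite compact metrizable group or a second countable Lie group of positive dimension, $|I|=\mathfrak c$, and each $B_i$ is a large Borel subset of $G$.*

*(b) $G$ is a compact group of uncountable weight $\kappa$, $|I|=2^\kappa$, and each $B_i$ is a nonempty $G_\delta$ subset of $G$.*

### Method

As in [PST], in case (a) we choose generators by transfinite recursion. The obstacle is that fewer than $\mathfrak c$ null sets may cover the group. We therefore avoid only relations that are smaller than the ambient space by a fixed *power* at the finite levels, and we evaluate these relations along an ultrafilter. Each forbidden set then meets a suitable set of size $\mathfrak c$ in only finitely many points.

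The counting step is a form of the additivity of coarse pseudofinite dimension (see [Hr]). The use of a perfect set meeting every forbidden set in few points is in the spirit of Gruenhage and of Darji and Keleti [DK]. Lemma 3 is a variant of Mycielski's theorem [M]. For nonmeager free sets, see also [MRZ].

The proofs do not use the earlier partial solutions. Standard facts on compact groups can be found in [HM], and those from descriptive set theory in [K].

## 2. A free set theorem

Let $\Sigma_1,\Sigma_2,\dots$ be finite sets, each with at least two elements. Give $\Omega=\prod_{n\ge1}\Sigma_n$ the product topology and the product $\lambda$ of the uniform probability measures. Put
$$A_n=\Sigma_1\times\dots\times\Sigma_n,\qquad a_n=|A_n|\ge2^n .$$
For $x\in\Omega$, let $x|n\in A_n$ be its initial segment. Tuples of points are restricted entrywise. For $u\in A_n$, let $[u]=\{x\in\Omega:x|n=u\}$. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers.

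A *thin relation* of arity $k\ge1$ is a sequence $R=(R_n)$, with $R_n\subseteq A_n^k$, for which there is $\varepsilon>0$ such that
$$|R_n|\le a_n^{k-\varepsilon}\quad\text{for all sufficiently large }n .$$
We fix one such $\varepsilon$ for each $R$ and call it the *exponent* of $R$. A tuple $\bar x\in\Omega^k$ *satisfies* $R$ if $\{n:\bar x|n\in R_n\}\in\mathcal U$. Given a family $\mathcal R$ of thin relations, a set $Y\subseteq\Omega$ is *$\mathcal R$-free* if no tuple of distinct points of $Y$ satisfies a member of $\mathcal R$.

**Theorem D.** *Let $\mathcal R$ be a countable family of thin relations, and let $B_\alpha$ $(\alpha<\mathfrak c)$ be large Borel subsets of $\Omega$. Then there are distinct points $x_\alpha\in B_\alpha$ that form an $\mathcal R$-free set.*

### 2.1. An exchange property

Let $R$ be thin of arity $k+1\ge2$, with exponent $\varepsilon$. Put $m=\lceil2(k+1)/\varepsilon\rceil$. For $u\in A_n^k$, let $R_n(u)=\{v\in A_n:(u,v)\in R_n\}$. Define
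$$R'_n=\{u\in A_n^k:|R_n(u)|>a_n^{1-\varepsilon/2}\},\qquad
R''_n=\bigcup_{u\in A_n^k\setminus R'_n}R_n(u)^m\ \subseteq A_n^m .$$
For large $n$,
$$|R'_n|\le \frac{a_n^{k+1-\varepsilon}}{a_n^{1-\varepsilon/2}}=a_n^{k-\varepsilon/2},\qquad
|R''_n|\le a_n^{k}\,a_n^{m(1-\varepsilon/2)}\le a_n^{m-1}.$$
Thus $R'$ and $R''$ are thin, of arities $k$ and $m$.

Call a family of thin relations *closed* if it is closed under permutations of coordinates and under the operations $R\mapsto R'$ and $R\mapsto R''$. Every countable family is contained in a countable closed family.

**Lemma 1.** *Let $\mathcal R$ be countable and closed. Let $Y$ and $P$ be $\mathcal R$-free, with $|Y|<\mathfrak c=|P|$. Then $Y\cup\{p\}$ is $\mathcal R$-free for some $p\in P\setminus Y$.*

*Proof.* Fix $R\in\mathcal R$ of arity $k+1\ge2$, with $m$ as above, and a tuple $\bar y$ of $k$ distinct points of $Y$. We claim that $(\bar y,p)$ satisfies $R$ for fewer than $m$ points $p\in P$.

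Suppose that $p_1,\dots,p_m$ are distinct such points. Since $Y$ is free, $\bar y$ does not satisfy $R'$. As $\mathcal U$ is an ultrafilter, the set of $n$ for which
$$\bar y|n\notin R'_n\qquad\text{and}\qquad p_1|n,\dots,p_m|n\in R_n(\bar y|n)$$
belongs to $\mathcal U$. Hence $(p_1,\dots,p_m)$ satisfies $R''$. This contradicts the freeness of $P$ and proves the claim.

There are at most $\max(|Y|,\aleph_0)<\mathfrak c$ pairs $(R,\bar y)$, and each excludes finitely many points of $P$. Choose $p\in P\setminus Y$ that is not excluded. It satisfies no unary member of $\mathcal R$, since $P$ is free. Because $\mathcal R$ is closed under permutations of coordinates, $Y\cup\{p\}$ is free. ∎

### 2.2. Free subsets of large sets

**Lemma 2.** *Let $B\subseteq\Omega$ be a large Borel set. There are a compact set $C\subseteq B$, a Borel probability measure $\nu$ with $\nu(C)=1$, and a set $S\in\mathcal U$, such that for every $\delta>0$,*
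$$\max_{u\in A_n}\nu[u]\le a_n^{\delta-1}\quad\text{for all sufficiently large }n\in S. \tag{1}$$

*Proof.* If $\lambda(B)>0$, take a compact $C\subseteq B$ of positive measure, and let $\nu$ be the normalized restriction of $\lambda$ to $C$. Then $\nu[u]\le1/(\lambda(C)a_n)$ for $u\in A_n$. So $S$ may be the set of all positive integers.

Now let $B$ be nonmeager. Then $B\supseteq[s]\cap\bigcap_{j\ge0}O_j$ for some $s\in A_{n_0}$ and some decreasing sequence of dense open sets $O_j$. Recursively choose integers $n_0<m_0<n_1<m_1<\cdots$ and strings $z_j\in\prod_{n_j<i\le m_j}\Sigma_i$ such that
$$[u^\frown z_j]\subseteq O_j\ \text{ for all }u\in A_{n_j},\qquad a_{n_{j+1}}\ge a_{m_j}^{\,j+1}.$$
To find $z_j$, treat the finitely many $u\in A_{n_j}$ in turn. Each time, extend the string built so far, using that $O_j$ is dense and open.

Let $J_j$ be the integer interval $(n_j,n_{j+1}]$. One of $\bigcup_{j\text{ even}}J_j$ and $\bigcup_{j\text{ odd}}J_j$ belongs to $\mathcal U$; call it $S$. Let $C$ consist of those $x\in[s]$ that agree with $z_j$ on $(n_j,m_j]$ whenever $J_j\cap S=\emptyset$. Each point of $C$ lies in infinitely many $O_j$, hence in all of them. So $C\subseteq B$.

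Let $\nu$ be the product measure on $C$ that is uniform on each unprescribed coordinate. Suppose that $n\in J_j\subseteq S$ with $j\ge1$. Every prescribed coordinate $i\le n$ satisfies $i\le m_{j-1}$. Hence, for $u\in A_n$,
$$\nu[u]\le a_{m_{j-1}}/a_n\le a_n^{1/j-1}.$$
This gives (1). ∎

**Lemma 3.** *If $\mathcal R$ is a countable family of thin relations, then every large Borel set $B\subseteq\Omega$ contains an $\mathcal R$-free set of size $\mathfrak c$.*

*Proof.* We may assume that $\mathcal R$ contains the equality relation, given by $\{(u,u):u\in A_n\}$, since it is thin. Take $C,\nu,S$ from Lemma 2, and put $b(n)=\lfloor\sqrt n\rfloor$.

We construct random strings $u_n(\sigma)\in A_n$, for $\sigma\in\{0,1\}^{b(n)}$, whose cylinders have positive $\nu$-measure. At stage $0$ take the empty string. At stage $n\ge1$, for each $\sigma$, consider $u=u_{n-1}(\sigma|b(n-1))$. Let $u_n(\sigma)$ be the extension $v\in A_n$ of $u$ with probability $\nu[v]/\nu[u]$. Given the earlier stages, these choices are made independently for different $\sigma$.

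For $\tau\in\{0,1\}^{\mathbb N}$, define $x_\tau\in\Omega$ by $x_\tau|n=u_n(\tau|b(n))$. Every neighbourhood of $x_\tau$ has positive $\nu$-measure, so $x_\tau\in C$.

Fix $R\in\mathcal R$, of arity $k$ and exponent $\varepsilon$, and fix $l\ge1$. Let $c>0$ be the least positive value of $\nu[u]$ for $u\in A_l$. For $n>l$, call $\sigma_1,\dots,\sigma_k\in\{0,1\}^{b(n)}$ *separated* if their restrictions to $b(l)$ are distinct.

Along separated strings, the choices at each stage after $l$ are made independently. So, conditional on the first $l$ stages, the probability that $u_n(\sigma_i)=v_i$ for all $i$ is either $0$ or
$$\prod_{i=1}^k\frac{\nu[v_i]}{\nu[v_i|l]} .$$
By (1) with $\delta=\varepsilon/(2k)$, this is at most $c^{-k}a_n^{\varepsilon/2-k}$ for large $n\in S$.

Let $E_n$ be the event that $(u_n(\sigma_1),\dots,u_n(\sigma_k))\in R_n$ for some separated $\sigma_1,\dots,\sigma_k$. For large $n\in S$,
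$$\Pr(E_n)\le2^{k\sqrt n}\cdot a_n^{k-\varepsilon}\cdot c^{-k}a_n^{\varepsilon/2-k}\le c^{-k}\,2^{k\sqrt n-\varepsilon n/2}.$$
These bounds are summable. By the Borel–Cantelli lemma, almost surely only finitely many $E_n$ with $n\in S$ occur. Fix an outcome for which this holds for all of the countably many pairs $(R,l)$.

Let $R\in\mathcal R$ have arity $k$, and let $\tau_1,\dots,\tau_k$ be distinct. Their restrictions to $b(l)$ are distinct for some $l$. Hence $(x_{\tau_1}|n,\dots,x_{\tau_k}|n)\in R_n$ for only finitely many $n\in S$. Since $S\in\mathcal U$ and $\mathcal U$ is nonprincipal, $(x_{\tau_1},\dots,x_{\tau_k})$ does not satisfy $R$. Applied to the equality relation, this shows that $\tau\mapsto x_\tau$ is injective. Its image is the required set. ∎

*Proof of Theorem D.* Enlarge $\mathcal R$ to a countable closed family, and proceed by recursion on $\alpha<\mathfrak c$. At stage $\alpha$, the set $Y=\{x_\beta:\beta<\alpha\}$ has size less than $\mathfrak c$. It is free, since freeness depends only on finite subsets. By Lemma 3, $B_\alpha$ contains a free set $P$ of size $\mathfrak c$. By Lemma 1, choose $x_\alpha\in P\setminus Y$ with $Y\cup\{x_\alpha\}$ free. ∎

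## 3. Proof of Theorem C(a)

### 3.1. Metrizable profinite groups

Choose a strictly decreasing sequence $G=N_0>N_1>\cdots$ of open normal subgroups with trivial intersection. Let $\Sigma_n$ be a set of coset representatives for $N_n$ in $N_{n-1}$. The maps
$$A_n\to G/N_n,\qquad(t_1,\dots,t_n)\mapsto t_1\cdots t_nN_n$$
are bijections compatible with the projections. They induce a homeomorphism $\Omega\to G$ that takes cylinders to cosets, and hence takes $\lambda$ to $\mu$. Identify $\Omega$ with $G$, and $A_n$ with $G/N_n$.

For a group word $f$ in $k\ge0$ variables, let $R^f_n\subseteq A_n^{k+1}$ be the graph of $f$ on $G/N_n$. It has $a_n^k$ elements, so $R^f$ is thin. Apply Theorem D to these countably many relations and the sets $B_i$.

The resulting family $(x_i)$ is irredundant. Indeed, if $x_{i_0}=f(x_{i_1},\dots,x_{i_k})$ with distinct indices, then this equation holds modulo every $N_n$. So $(x_{i_1},\dots,x_{i_k},x_{i_0})$ satisfies $R^f$, contrary to freeness.

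### 3.2. Lie groups

Let $G$ be a second countable Lie group of dimension $d\ge1$, and let $D$ be a countable dense subgroup. Let $\varphi$ be a diffeomorphism from an open neighbourhood of $Q=[0,1]^d$ in $\mathbb R^d$ onto an open subset of $G$. Take $\Sigma_n=\{0,1\}^d$, and put
$$\beta(y)=\sum_{n\ge1}2^{-n}y(n)\in Q,\qquad\theta=\varphi\circ\beta:\Omega\to G.$$

For each word $f$ in $k\ge0$ variables with coefficients in $D$, put
$$R^f_n=\bigl\{(y_1|n,\dots,y_k|n,y|n):\ y_1,\dots,y_k,y\in\Omega,\ \ \theta(y)=f(\theta(y_1),\dots,\theta(y_k))\bigr\}.$$
We check that $R^f$ is thin. The map
$$(t_1,\dots,t_k)\mapsto\varphi^{-1}\bigl(f(\varphi(t_1),\dots,\varphi(t_k))\bigr)$$
is smooth on a neighbourhood of the compact set
$$\{(t_1,\dots,t_k)\in Q^k:f(\varphi(t_1),\dots,\varphi(t_k))\in\varphi(Q)\}.$$
It is therefore Lipschitz on that set. So, once $y_1|n,\dots,y_k|n$ are fixed, $\beta(y)$ is confined to a set of diameter $O(2^{-n})$. Such a set meets a bounded number of closed dyadic cubes of side $2^{-n}$. Hence $|R^f_n|=O(a_n^k)$, with a constant depending on $f$, and $R^f$ is thin of arity $k+1$.

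Put $V=\varphi((0,1)^d)$. Since $DV=G$ and $D$ is countable, for each $i$ there is $g_i\in D$ such that $g_i^{-1}B_i\cap V$ is large. Then $\theta^{-1}(g_i^{-1}B_i)$ is large in $\Omega$, for the following reasons.

- For measure: $\beta$ carries $\lambda$ to Lebesgue measure, and Haar measure in a chart has the same null sets as Lebesgue measure.
- For category: $\beta$ restricts to a homeomorphism from a dense $G_\delta$ subset of $\Omega$ onto the dense $G_\delta$ set of points of $Q$ with no dyadic rational coordinate.

Theorem D gives distinct points $y_i\in\theta^{-1}(g_i^{-1}B_i)$ that form a free set for all the relations $R^f$. Thus $\theta(y_i)$ does not belong to the subgroup generated by $D$ and the points $\theta(y_j)$ with $j\ne i$. The elements $x_i=g_i\theta(y_i)\in B_i$ therefore form an irredundant family.

### 3.3. Other compact metrizable groups

Suppose that $G$ is compact and metrizable but not profinite. Its identity component is then nontrivial. By the Peter–Weyl theorem there is a continuous, open, surjective homomorphism $\pi:G\to L$, where $L$ is a compact Lie group of positive dimension.

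If $B\subseteq G$ is a large Borel set, then $\pi(B)$ contains a large Borel set. Indeed, if $B$ is non-null, it contains a compact non-null set, whose image is compact and non-null. If $B$ is nonmeager, then so is $\pi(B)$, because preimages of meager sets under continuous open maps are meager. Being analytic, $\pi(B)$ has the Baire property, so it contains a nonmeager $G_\delta$ set.

By §3.2 there is an irredundant family of points $z_i\in\pi(B_i)$. Any lifts $x_i\in B_i$ of the $z_i$ form an irredundant family. This proves Theorem C(a). ∎

## 4. Proof of Theorem C(b)

Let $G$ be compact of weight $\kappa>\aleph_0$. Call a closed normal subgroup $K$ *co-Lie* if $G/K$ is a Lie group, possibly finite. We use three standard facts.

- **(F1)** Every identity neighbourhood contains a co-Lie subgroup. Hence every nonempty $G_\delta$ set contains a coset of a closed normal subgroup $M$ with $G/M$ second countable.
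- **(F2)** Finite intersections of co-Lie subgroups are co-Lie. So is every closed normal subgroup containing a co-Lie subgroup.
- **(F3)** If a co-Lie subgroup $K$ contains the intersection of a family of closed subgroups, then it contains the intersection of a finite subfamily. This follows from compactness, since $G/K$ has an open identity neighbourhood containing no nontrivial subgroup.

Recursively choose co-Lie subgroups $K_\alpha$, for $\alpha<\kappa$, such that
$$N_\alpha:=\bigcap_{\beta<\alpha}K_\beta\ \not\subseteq\ K_\alpha ,$$
where $N_0=G$. By (F1), this is possible as long as $N_\alpha$ is nontrivial. That holds for every $\alpha<\kappa$: otherwise $G$ would embed in a product of $|\alpha|$ compact Lie groups and would have weight less than $\kappa$.

**Lemma 4.** *Suppose that the sets $S_\alpha\subseteq G$ $(\alpha<\kappa)$ satisfy $S_\alpha K_\alpha=S_\alpha$ and $S_\alpha N_\alpha=G$. Then every nonempty $G_\delta$ set contains a point that lies in $S_\alpha$ for all but countably many $\alpha$.*

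*Proof.* Take a coset $gM$ inside the given set, as in (F1). The closed sets $N_\alpha M/M$ form a decreasing sequence in the second countable space $G/M$. Hence $N_\alpha M=N_{\alpha+1}M$ for all $\alpha$ outside a countable set $E$.

We construct a decreasing sequence of sets $Y_\alpha$ $(\alpha<\kappa)$, where $Y_\alpha$ is a coset of $N_\alpha$ that meets $gM$. Put $Y_0=G$. At limit stages take the intersection. By compactness it meets $gM$, and it is therefore a coset of the required subgroup.

If $\alpha\in E$, let $Y_{\alpha+1}\subseteq Y_\alpha$ be any coset of $N_{\alpha+1}$ that meets $gM$. If $\alpha\notin E$, use $S_\alpha N_\alpha=G$ to choose $y\in Y_\alpha\cap S_\alpha$, and put $Y_{\alpha+1}=yN_{\alpha+1}$. Then $Y_{\alpha+1}\subseteq S_\alpha K_\alpha=S_\alpha$. Moreover $Y_{\alpha+1}M=Y_\alpha M\supseteq gM$, so $Y_{\alpha+1}$ meets $gM$.

By compactness, $gM\cap\bigcap_{\alpha<\kappa}Y_\alpha$ is nonempty. Each of its points lies in $S_\alpha$ for all $\alpha\notin E$. ∎

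**Lemma 5.** *There are $\kappa$ pairwise disjoint sets $T\subseteq\kappa$ of size $\aleph_1$, each with a co-Lie subgroup $P_T$ such that*
$$N_\alpha\subseteq P_T\subseteq K_\alpha N_\alpha\qquad\text{for all }\alpha\in T. \tag{2}$$

*Proof.* By (F2) and (F3), for each $\alpha$ there is a finite set $F_\alpha\subseteq\alpha$ with
$$N_\alpha\subseteq\bigcap_{\beta\in F_\alpha}K_\beta\subseteq K_\alpha N_\alpha .$$

Let $\rho<\kappa$ be an infinite cardinal. By Fodor's lemma, $\max(F_\alpha\cup\{0\})$ has a constant value $\gamma<\rho^+$ for $\rho^+$ many $\alpha$ in the interval $(\rho,\rho^+)$. There are at most $\rho$ finite subsets of $\gamma+1$. So $F_\alpha$ has a constant value $F$ for $\rho^+$ many of these $\alpha$. Split them into $\rho^+$ sets $T$ of size $\aleph_1$, and put $P_T=\bigcap_{\beta\in F}K_\beta$.

The intervals $(\rho,\rho^+)$ are pairwise disjoint, and $\sum_{\aleph_0\le\rho<\kappa}\rho^+=\kappa$. ∎

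We now prove Theorem C(b). The bookkeeping is modelled on the Hewitt–Marczewski–Pondiczery theorem. Identify $I$ with the Cantor cube $\{0,1\}^\kappa$. A *task* is a tuple $(f;W_0,\dots,W_k)$, where $f$ is a group word in $k\ge0$ variables and $W_0,\dots,W_k$ are pairwise disjoint clopen subsets of $I$. There are $\kappa$ tasks. Assign to each task its own set $T$ from Lemma 5.

**Step 1: preparing one task.** Fix a task and its set $T$. Put $P=P_T$, and let $\pi:G\to G/P$ be the quotient map. Fix a countable base $\mathcal O$ of $(G/P)^{k+1}$.

Say that $O\in\mathcal O$ is *good for* $\alpha\in T$ if there are open sets $V_0,\dots,V_k\subseteq G$ such that $O\subseteq\pi(V_0)\times\dots\times\pi(V_k)$ and
$$g_0^{-1}f(g_1,\dots,g_k)\notin K_\alpha\quad\text{whenever }g_j\in V_jK_\alpha\text{ for all }j. \tag{3}$$

For each $\alpha\in T$, the sets good for $\alpha$ cover $(G/P)^{k+1}$. To see this, lift a given point to $(g_0,\dots,g_k)\in G^{k+1}$. Choose $t\in N_\alpha\setminus K_\alpha$; by (2), $t\in P$. Replacing $g_0$ by $g_0t$ if necessary, we obtain a lift with $g_0^{-1}f(g_1,\dots,g_k)\notin K_\alpha$. This condition is open and depends only on the cosets $g_jK_\alpha$. So (3) holds for suitable open neighbourhoods $V_j$ of the $g_j$. Since $\pi$ is open, some $O\in\mathcal O$ contains the given point and lies in $\prod_j\pi(V_j)$.

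Let $\mathcal O^*$ consist of the members of $\mathcal O$ that are good for uncountably many $\alpha\in T$. Since $\mathcal O$ is countable and $T$ is not, $\mathcal O^*$ still covers $(G/P)^{k+1}$.

Choose pairwise disjoint uncountable sets $T_O\subseteq T$, for $O\in\mathcal O^*$, such that $O$ is good for every $\alpha\in T_O$. This can be done by a recursion of length $\omega_1$ that visits each $O$ uncountably often and picks an unused ordinal each time.

For $\alpha\in T_O$, fix sets $V_{\alpha,0},\dots,V_{\alpha,k}$ witnessing that $O$ is good for $\alpha$. For $0\le j\le k$ and $i\in W_j$, put
$$S_{\alpha,i}=V_{\alpha,j}K_\alpha\ \cup\ \bigl(G\setminus V_{\alpha,j}K_\alpha N_\alpha\bigr).$$
Then $S_{\alpha,i}K_\alpha=S_{\alpha,i}$ and $S_{\alpha,i}N_\alpha=G$. By (2), we also have
$$S_{\alpha,i}\cap V_{\alpha,j}P\subseteq V_{\alpha,j}K_\alpha . \tag{4}$$

**Step 2: choosing the points.** Carry out Step 1 for every task. By disjointness, no $S_{\alpha,i}$ is defined twice. Put $S_{\alpha,i}=G$ for all remaining pairs $(\alpha,i)$. By Lemma 4, for each $i\in I$ choose $x_i\in B_i$ that lies in $S_{\alpha,i}$ for all but countably many $\alpha$.

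**Step 3: irredundance.** Suppose that $x_{i_0}=f(x_{i_1},\dots,x_{i_k})$ with $i_0,\dots,i_k$ distinct. Choose pairwise disjoint clopen sets $W_j\ni i_j$, and use the notation of Step 1 for the task $(f;W_0,\dots,W_k)$.

Some $O\in\mathcal O^*$ contains $(\pi(x_{i_0}),\dots,\pi(x_{i_k}))$. Since $T_O$ is uncountable, there is $\alpha\in T_O$ with $x_{i_j}\in S_{\alpha,i_j}$ for all $j$. Also $x_{i_j}\in V_{\alpha,j}P$, because $O\subseteq\prod_j\pi(V_{\alpha,j})$. By (4), $x_{i_j}\in V_{\alpha,j}K_\alpha$ for all $j$. Now (3) gives
$$1=x_{i_0}^{-1}f(x_{i_1},\dots,x_{i_k})\notin K_\alpha,$$
a contradiction. This proves Theorem C(b). ∎

## 5. Proofs of Theorem A and Corollary B

The following fact is standard; we include a proof.

**Lemma 6.** *Every large Borel subset $B$ of a compact group contains a nonempty $G_\delta$ set.*

*Proof.* If $B$ is nonmeager, it contains the intersection of a nonempty open set with countably many dense open sets. This intersection is nonempty by Baire's theorem.

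If $B$ is non-null, take a compact $C\subseteq B$ with $\mu(C)>0$. By the Peter–Weyl theorem, $1_C$ is an $L^2$-limit of a sequence of matrix coefficients of finite-dimensional representations. Let $M$ be the intersection of the kernels of these representations. It is a $G_\delta$ subgroup, and the nonzero measure $1_C\,\mu$ is invariant under right translation by $M$. The support of this measure is a nonempty $M$-invariant subset of $C$, so it contains a coset of $M$. ∎

*Proof of Theorem A.* Put $\mathfrak m=2^{w(G)}$, so that $|G|\le\mathfrak m$. If $G$ is metrizable, let $\mathcal B$ be the family of large Borel sets. Otherwise, let $\mathcal B$ be the family of nonempty $G_\delta$ sets. In both cases $|\mathcal B|\le\mathfrak m$. Every large Borel set contains a member of $\mathcal B$, by Lemma 6 in the second case.

Theorem C gives an irredundant family
$$(x_{B,\xi})_{B\in\mathcal B,\ \xi<\mathfrak m},\qquad x_{B,\xi}\in B .$$
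Its members are distinct, so $|G|=\mathfrak m$. For each $Z\subseteq\mathfrak m$ with $|Z|=|\mathfrak m\setminus Z|=\mathfrak m$, put
$$H_Z=\langle x_{B,\xi}:B\in\mathcal B,\ \xi\in Z\rangle .$$
By irredundance, $x_{B,\xi}\in H_Z$ if and only if $\xi\in Z$. We therefore obtain $2^{\mathfrak m}=2^{|G|}$ distinct subgroups, which is the largest possible number.

Both $H_Z$ and its complement meet every member of $\mathcal B$. Thus $H_Z$ is dense, and every Borel set contained in $H_Z$ or in its complement is both null and meager. This gives property 1. It also gives property 2, since if a set has the Baire property, then it or its complement contains a nonmeager $G_\delta$ set.

Clearly $|H_Z|=\mathfrak m$. By irredundance, the elements $x_{B,\xi}$ with $\xi\notin Z$ lie in distinct cosets of $H_Z$. This gives property 3.

If $G$ is not metrizable, then $H_Z$ meets every nonempty $G_\delta$ set. By the theorem of Comfort and Ross [CR], a subgroup of a compact group with this property is pseudocompact. This gives property 4. ∎

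*Proof of Corollary B.* By the Gleason–Yamabe theorem [MZ], the given group has an open subgroup $G_1$ with a compact normal subgroup $N$ such that $L=G_1/N$ is a Lie group. Replacing $G_1$ by the preimage of the identity component of $L$, we may assume that $L$ is connected. Haar measure restricts to a Haar measure on $G_1$, so it suffices to find the subgroups in $G_1$.

If $L$ is trivial, then $G_1$ is compact and nondiscrete, and Theorem A applies.

Otherwise $L$ is a second countable Lie group of positive dimension. Theorem C(a) and the construction above give $2^{\mathfrak c}$ subgroups $H\le L$ such that neither $H$ nor $L\setminus H$ contains a compact non-null set. The quotient map $\pi:G_1\to L$ has compact kernel, so it takes compact non-null sets to compact non-null sets. Hence neither $\pi^{-1}(H)$ nor its complement in $G_1$ contains such a set. Haar measure on the $\sigma$-compact group $G_1$ is inner regular, so $\pi^{-1}(H)$ is not measurable. ∎

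## 6. Limits of the results

1. The subgroups in Theorem A cannot be required to be normal, because $\mathrm{SO}(3)$ is simple as an abstract group.

2. ZFC does not prove that nonmeasurable subgroups can be chosen meager. It is consistent that every meager subgroup of a locally compact group is null [P].

3. In Theorem C(a), "large Borel" cannot be replaced by "uncountable closed". Otherwise the construction in Section 5 would give a proper subgroup meeting every uncountable closed set. But suppose that a subgroup $H$ of $(\mathbb Z/2)^{\mathbb N}\times(\mathbb Z/3)^{\mathbb N}$ meets every such set. For each $a$ it contains some $(a,b)$, and hence $3(a,b)=(a,0)$. For each $b$ it contains some $(a,b)$, and hence $4(a,b)=(0,b)$. So $H$ is the whole group.
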